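\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thA}{Theorem 5.2}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\thepart}{\Roman{part}}

\newcommand\bR{{\mathbb R}}
\newcommand\bC{{\mathbb C}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\T{{\widehat{T}}}
\newcommand\moduli{{{\mathbb M}_{g,1}}}
\newcommand\zbar{{\overline{z}}}
\newcommand\ii{{\sqrt{-1}}}
\newcommand\omegaone{{\omega_{(1)}}}
\newcommand\omegahat{{\widehat{\omega}}}

\begin{document}

\title[Variation of the Harmonic Magnus Expansion]
{The First Variation of the Harmonic Magnus Expansion via Stokes' Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\moduli$, $g\geq1$, be the moduli space of compact Riemann surfaces of
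genus $g$ with a non-zero tangent vector. Kawazumi proved that the
differential of his harmonic Magnus expansion is given by an explicit
quadratic differential $N(\omega'\omega')$. We give a short, self-contained
proof. An identity valid for families of flat connections on a surface with
boundary, together with the orthogonality of coexact and coclosed forms,
determines the variation of the holonomy. The variation of the connection
form is never computed, and one elementary estimate suffices at the puncture.
\end{abstract}

\maketitle

\begin{center}
Introduction
\end{center}

Let $g\geq1$, and let $\moduli$ denote the moduli space of triples
$(C,P_0,v)$ consisting of a compact Riemann surface of genus $g$, a point on
it, and a non-zero tangent vector at that point. The first variation of the
period matrix of $C$ is given by Rauch's formula \cite{R}, and that of the
harmonic volume was found by Harris \cite{Ha}. Kawazumi \cite{K2} extended
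these formulae to iterated integrals of all lengths. The purpose of this
paper is to simplify the proof of his theorem.

Put $H=H_1(C;\bR)$, and let $I\in H^{\otimes2}$ be the intersection form.
There is a canonical series $\omega=\sum_{m\geq1}\omega_{(m)}$ of real
$1$-currents on $C$, with $\omega_{(m)}$ taking values in $H^{\otimes m}$,
such that $\omegaone$ is the harmonic form with periods
$\int_\gamma\omegaone=[\gamma]$, the other terms are coexact, and
$$
d\omega=\omega\wedge\omega-I\delta_0 .
$$
Here $\delta_0$ is the delta current at $P_0$. The holonomy of $\omega$ at
the tangential basepoint $v$ is the {\bf harmonic Magnus expansion}. It
defines a map $\theta$ from the Teichm\"uller space of triples to the space
$\Theta_{2g}$ of Magnus expansions of a free group of rank $2g$. The latter
space carries a Maurer-Cartan form $\eta=\sum_{p\geq1}\eta_p$, where $\eta_p$
has values in $H^*\otimes H^{\otimes(p+1)}=H^{\otimes(p+2)}$. The forms
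$\theta^*\eta_p$ are the material from which the differential forms
representing the twisted Morita-Mumford classes are built in \cite{K2}; see
also the survey \cite{K3}. Write $\omega'$ for the $(1,0)$-part of $\omega$,
and $N$ for the sum of the cyclic permutations on each $H^{\otimes m}$. We
prove the following, which is Theorem 8.1 of \cite{K2} together with the
Lemma 7.1 on which its statement depends.

\begin{thA}[Kawazumi]
For every $p\geq1$ and $[C,P_0,v]\in\moduli$, the tensor
$N(\omega'\omega')_{(p+2)}$ is a meromorphic quadratic differential whose
only possible pole is at $P_0$, of order at most $2$, and at most $1$ if
$p\neq2$. Regarded as a $(1,0)$-cotangent vector of $\moduli$, it satisfies
$$
(\theta^*\eta_p)_{[C,P_0,v]}
=N(\omega'\omega')_{(p+2)}+\overline{N(\omega'\omega')_{(p+2)}} .
$$
\end{thA}

The proof in \cite{K2} is the only one we know of. It first determines the
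logarithmic singularities of the forms $\omega_{(m)}$ and controls the
improper iterated integrals (\S\S5--6 there). It then solves for the
variation $\dot\omega$ by a Neumann series in a Green operator, inserts the
answer into the iterated integrals, and removes the series by an adjointness
argument (Lemma 7.4 to Lemma 7.10 there).

We start from the other end. A family of Magnus expansions always satisfies
$\dot\theta=D\theta$ for a derivation $D$, and $D$ is the unknown. The form
$\dot\omega-D\omega$ does not change the holonomy, so it is an infinitesimal
gauge transformation. Stokes' theorem therefore gives
$$
N\int(\dot\omega-D\omega)\wedge\omegahat=0,
\qquad\text{where}\quad \omegahat=\sum m\,\omega_{(m)} .
$$
This is proved in Part I, with no reference to a complex structure. In
Part II we evaluate the two terms by the orthogonality of coexact and
coclosed forms: one gives $D$, and the other gives the quadratic
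differential. At the puncture we need only the crude estimate
$\omega=-\frac{I}{2\pi}d\arg z+O(|z|^{-1/2})$. It makes $\omega$ continuous
on a real blow-up of $C$, where the improper integrals become proper. The
same estimate shows that $\theta$ is smooth in the moduli, which is taken for
granted in \cite{K2}. We do not recover the formula for $\dot\omega$ in
\cite[Theorem 7.6]{K2}.

Several ingredients are borrowed. The form $\omegahat$, the operator $S$ of
\S5 and the computation in Lemma 5.1 come from \cite[\S7]{K2}, and our use of
orthogonality extends the proof of Rauch's formula given in \cite[\S5]{K3}.
The identity above is an instance of the gauge invariance of the pairing of
Atiyah, Bott and Goldman \cite{AB}, \cite{Gol}, with $N$ in place of the
trace. The relation between derivations killing $I$ and cyclic tensors is
well known \cite{Kon}, and tangential basepoints are due to Deligne
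\cite{D}. What is new here is the use of this pairing, against $\omegahat$,
to bypass $\dot\omega$, and the shorter treatment of the puncture. No result
of \cite{K2} is used.

There is related work on other connections. Goncharov \cite{Gon} describes
the variation of the real mixed Hodge structure of the fundamental group by
cyclic tensors of Green function integrals. D'Hoker, Enriquez, Schlotterer
and Zerbini \cite{DESZ} extend a flat connection on configuration spaces of
$C$, locally, to the holomorphic directions of Teichm\"uller space, by
computing the variations of its integration kernels. For Higgs bundles, the
analogous quantity $\int\operatorname{tr}\Phi^2\mu$ appears as a Hamiltonian
in Hitchin's work \cite{Hi}.

\part{Variation of Holonomy}

\section{Magnus Expansions and Cyclic Tensors}

We fix notation, keeping the conventions of \cite{K1}, \cite{K2}. Let
$\Sigma$ be a compact connected oriented surface of genus $g$ with one
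boundary component, and let $b\in\partial\Sigma$. The group
$\pi=\pi_1(\Sigma,b)$ is free of rank $2g$. Products of paths are read from
right to left. Choose a basis $X_1,\dots,X_{2g}$ of $H=H_1(\Sigma;\bR)$ with
$X_i\cdot X_{g+j}=\delta_{ij}$ and $X_i\cdot X_j=X_{g+i}\cdot X_{g+j}=0$ for
$i,j\leq g$, and put
$$
I=\sum_{i=1}^g(X_iX_{g+i}-X_{g+i}X_i),\qquad
\T=\prod_{m\geq0}H^{\otimes m},\qquad \T_p=\prod_{m\geq p}H^{\otimes m}.
$$
A subscript $(m)$ denotes the component in $H^{\otimes m}$. Smoothness,
convergence and estimates for $\T$-valued objects are understood in each
degree separately, and derivations of $\T$ are continuous. A dot denotes the
derivative in a real parameter $t$ at $t=0$.

A {\bf Magnus expansion} is a homomorphism $\theta:\pi\to1+\T_1$ with
$\theta(\gamma)_{(1)}=[\gamma]$. If $x_1,\dots,x_{2g}$ is a free basis of
$\pi$, the elements $\theta(x_i)-1$ are free topological generators of $\T$.
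Hence a smooth family of Magnus expansions can be written uniquely as
$\theta_t=U_t\circ\theta_0$, where $U_t$ is an automorphism of $\T$ inducing
the identity on $\T_1/\T_2$. The derivation $D=\dot U$ satisfies
$D(H)\subset\T_2$ and
\begin{equation}\label{D}
\dot\theta(\gamma)=D\,\theta_0(\gamma),\qquad\gamma\in\pi .
\end{equation}
The {\bf Maurer-Cartan form} is defined by
$\eta(\dot\theta)=D|_H\in H^*\otimes\T_2$. We identify $Z\in H$ with the
functional $Y\mapsto Z\cdot Y$. Then
$$
\eta(\dot\theta)=\sum_{i=1}^g\bigl(X_iD(X_{g+i})-X_{g+i}D(X_i)\bigr)
=(1\otimes D)I ,
$$
and $\eta_p(\dot\theta)$ is the component of degree $p+2$.

Let $\varepsilon$ move the first letter of a word to the end, and put
$N=1+\varepsilon+\dots+\varepsilon^{m-1}$ on $H^{\otimes m}$. Then $N$ kills
commutators. In particular, for $\T_1$-valued $1$-forms,
\begin{equation}\label{trace}
N(\varphi\wedge\psi+\psi\wedge\varphi)=0 .
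\end{equation}
Let $E$ be the derivation of $\T$ that multiplies $H^{\otimes m}$ by $m$.

\begin{lemma}\label{cyclic}
If $DI=0$, then $N\bigl((D\otimes1)I\bigr)=-E\,\eta(\dot\theta)$.
\end{lemma}

\begin{proof}
The hypothesis says that $(D\otimes1)I=-\eta(\dot\theta)$. The antisymmetry
of $I$ gives $\varepsilon\eta(\dot\theta)=-(D\otimes1)I$. So
$\eta(\dot\theta)$ is fixed by $\varepsilon$, and $N=E$ on such tensors.
\end{proof}

\section{Families of Flat Connections}

Let $\omega=\omega_t$ be a family of $\T_1$-valued $1$-forms on $\Sigma$,
with $t$ in a ball about $0\in\bR^k$. We call it {\bf admissible} if
\begin{enumerate}
\item $\omega$ is smooth in $(t,x)$ for $x$ in the interior, and $\omega$ and
all its $t$-derivatives are continuous in $(t,x)$ up to the boundary;
\item $d\omega=\omega\wedge\omega$ in the interior, and
$\int_\gamma\omegaone=[\gamma]$ for every loop $\gamma$;
\item the pullback of $\omega$ to $\partial\Sigma$ is $I\beta$, where $\beta$
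is a real $1$-form independent of $t$ with $\int_{\partial\Sigma}\beta\neq0$.
\end{enumerate}
Parallel transport along a piecewise smooth path $\ell$, with
$\ell^*\omega=a(s)ds$, is Chen's series \cite{C}
\begin{equation}\label{chen}
F(\ell)=1+\sum_{m\geq1}\int_{1\geq s_1\geq\dots\geq s_m\geq0}
a(s_1)\cdots a(s_m)\,ds_1\cdots ds_m .
\end{equation}
It is multiplicative in $\ell$, and smooth in $t$ by (1). It depends only on
the homotopy class of $\ell$ relative to the endpoints. Indeed, this is
standard for smooth flat connections, and $\omega$ is the uniform limit of
the smooth flat connections $j_n^*\omega$, where the $j_n$ are smooth maps of
$\Sigma$ into its interior that tend to the identity in $C^1$. Thus
$\theta_t=F|_\pi$ is a smooth family of Magnus expansions.

Now take $k=1$, define $D$ by \eqref{D}, and put $\omegahat=E\omega$ at
$t=0$.

\begin{proposition}\label{key}
For an admissible family we have $DI=0$ and
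$$
N\int_\Sigma(\dot\omega-D\omega)\wedge\omegahat=0 .
$$
\end{proposition}

\begin{proof}
Restricting $F$ to paths that start at $b$, we regard it as a function on the
universal cover of $\Sigma$. Both $F$ and $\dot F$ are continuous. Over the
interior $F$ is smooth in $(t,x)$ and $dF=\omega F$.

If $\ell$ lies in $\partial\Sigma$, then $F(\ell)=\exp(I\int_\ell\beta)$ is
independent of $t$. For the boundary loop, \eqref{D} becomes $D\exp(cI)=0$
with $c\neq0$. Taking the logarithm gives $DI=0$.

The operator $L=\frac{d}{dt}\big|_{t=0}-D$ obeys the Leibniz rule and
commutes with $d$. Put
$$
h=(LF)F^{-1}.
$$
Since $F(\ell\gamma)=F(\ell)\theta(\gamma)$ and $L\theta(\gamma)=0$ for
$\gamma\in\pi$, the function $h$ descends to $\Sigma$. It vanishes on
$\partial\Sigma$, because $L\exp(I\int_\ell\beta)=0$. Applying $L$ to
$dF=\omega F$, and $E$ to $d\omega=\omega\wedge\omega$, we get
$$
dh=L\omega+\omega h-h\omega,\qquad
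d\omegahat=\omegahat\wedge\omega+\omega\wedge\omegahat .
$$
Hence
$$
d(h\omegahat)=L\omega\wedge\omegahat
+\omega\wedge(h\omegahat)+(h\omegahat)\wedge\omega ,
$$
and $N(L\omega\wedge\omegahat)=dN(h\omegahat)$ by \eqref{trace}. The form
$h\omegahat$ is continuous on $\Sigma$ and vanishes on the boundary. Stokes'
theorem, applied to the complements of shrinking collars, finishes the proof.
\end{proof}

\part{The Harmonic Case}

\section{The Connection Form}

In this section we construct $\omega$ for a smooth family of triples
$(C_t,P_t,v_t)$, with $t$ in a small ball about $0\in\bR^k$. Choose
holomorphic coordinates $z_t$ centered at $P_t$, smooth in $t$, with
$dz_t(v_t)=1$. By a partition of unity, vector fields on the ball lift to
vector fields on the total space that annihilate $z_t$ near the marked
points. Their flows trivialize the family. We may therefore work with one
surface $C$, one pair $(P_0,v)$, and a smooth family of complex structures,
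all of which have the same holomorphic coordinate $z=re^{\ii\phi}$ on a fixed
disc $\Delta$ about $P_0$. We write $*=*_t$ for the Hodge operators, so that
$*dz=-\ii\,dz$ on $\Delta$. Put $C^\times=C\setminus\{P_0\}$, and fix a
cut-off function $\chi$ supported in $\Delta$ and equal to $1$ near $P_0$.

We use the following classical form of Hodge theory with parameters
\cite[\S7.1]{Kod}.
\begin{itemize}
\item[(H)] If $\Omega_t$ is a smooth family of smooth $2$-forms on $C$ with
$\int_C\Omega_t=0$, then $d*_tdw_t=\Omega_t$ for some smooth family of smooth
functions $w_t$.
\end{itemize}

For a family of forms or functions, the notation $O(r^{-a})$ will mean that
it is smooth in $(t,x)$ for $x\in C^\times$, and that its coefficients in the
coordinate $z$, and each of their $t$-derivatives, are bounded near $P_0$ by
a constant times $r^{-a}$, locally uniformly in $t$.

\begin{lemma}\label{green}
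If a family of $2$-forms satisfies $\Omega=O(r^{-3/2})$ and $\int_C\Omega=0$,
there is a family of functions $w=O(1)$ with $dw=O(r^{-1/2})$ and
$d*dw=\Omega$ as currents on $C$.
\end{lemma}

\begin{proof}
The potential
$w_0(z)=\frac1{2\pi}\int_{\zeta\in\Delta}\log|z-\zeta|\,(\chi\Omega)(\zeta)$
solves $d*dw_0=\chi\Omega$ on $\Delta$, and may be differentiated in $t$
under the integral sign. It is smooth in $(t,z)$ near any $z_0\neq0$, as one
sees by splitting $\chi\Omega$ into a smooth part and a part vanishing near
$z_0$. The gradient of $w_0$, or of any of its $t$-derivatives, is bounded by
a constant times
$$
\int_\bC\frac{d^2\zeta}{|z-\zeta|\,|\zeta|^{3/2}}
=|z|^{-1/2}\int_\bC\frac{d^2\zeta}{|1-\zeta|\,|\zeta|^{3/2}} ,
$$
and the last integral is finite. So $dw_0=O(r^{-1/2})$ and $w_0=O(1)$. The
current $\Omega-d*d(\chi w_0)$ has integral zero and vanishes on a fixed
neighborhood of $P_0$. By (H) it equals $d*dw_1$ for a smooth family $w_1$.
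Take $w=\chi w_0+w_1$.
\end{proof}

A $1$-form on $C^\times$, or a family of such, is {\bf tame} if it equals
$c\,d\phi+O(r^{-1/2})$ near $P_0$ for a constant $c$. Since
$d\phi\wedge d\phi=0$, the wedge product of two tame forms is $O(r^{-3/2})$,
and so is integrable. A tame form $\psi$ is {\bf coclosed} if $d*\psi=0$ on
$C^\times$. It is {\bf coexact} if $\psi=*du$ for a smooth function $u$ on
$C^\times$ with $|u|\leq\mathrm{const}\cdot|\log r|$ near $P_0$. Coexact
forms are coclosed.

\begin{lemma}\label{orth}
If two tame forms $\varphi$ and $\psi$ are coclosed and one of them is
coexact, then $\int_C\varphi\wedge\psi=0$.
\end{lemma}

\begin{proof}
We may assume that the forms are scalar and that $\varphi=*du$. Then
$\varphi\wedge\psi=-du\wedge*\psi=-d(u*\psi)$. The form $*d\phi=-d\log r$
pulls back to zero on the circle $|z|=r$. So the integral of $u*\psi$ over
this circle is at most a constant times $r^{1/2}|\log r|$, which tends to
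zero.
\end{proof}

Let $\omegaone$ be the $H$-valued harmonic form with
$\int_\gamma\omegaone=[\gamma]$. It is smooth in $t$ by (H), and Riemann's
bilinear relation reads
\begin{equation}\label{bilinear}
\int_C\omegaone\wedge\omegaone=I .
\end{equation}
For $m\geq2$, the definition in \cite[\S5]{K2} is $\omega_{(m)}=*du_m$, where
$u_m$ is an $H^{\otimes m}$-valued distribution with
\begin{equation}\label{rec}
d*du_m=(\omega\wedge\omega-I\delta_0)_{(m)} .
\end{equation}
The right side involves only terms of lower degree, multiplied pointwise on
$C^\times$. A solution is unique up to a constant. Put
$\lambda=\frac1{2\pi}\chi\log r$.

\begin{proposition}\label{omega}
The recursion \eqref{rec} has solutions with $u_2+I\lambda=O(1)$ and
$u_m=O(1)$ for $m\geq3$. Near $P_0$ we have
\begin{equation}\label{sing}
\omega=-\frac{I}{2\pi}\,d\phi+O(r^{-1/2}).
\end{equation}
In particular, each $\omega_{(m)}$ is tame and coclosed, and is coexact for
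$m\geq2$.
\end{proposition}

\begin{proof}
We have $d*d\lambda=\delta_0+\kappa$, where $\kappa$ is smooth, independent
of $t$, and of integral $-1$. By \eqref{bilinear} and (H), there is a smooth
family $w$ with $d*dw=\omegaone\wedge\omegaone+I\kappa$. Take
$u_2=w-I\lambda$. This gives \eqref{sing} in degree $2$, since
$*d\log r=d\phi$.

For $m\geq3$, induction shows that $(\omega\wedge\omega)_{(m)}$ is a sum of
products of two tame coclosed forms, one of which is coexact. So it is
$O(r^{-3/2})$, and its integral vanishes by Lemma \ref{orth}. Lemma
\ref{green} provides $u_m$.
\end{proof}

The sign in \eqref{sing} is forced by \eqref{rec}. It is opposite to the one
printed in \cite[\S5]{K2}, which does not affect the theorem.

\section{The Tangential Basepoint}

We now put $\omega$ into the setting of Part I. Let $\Sigma$ be the compact
surface with interior $C^\times$ obtained by adding the circle $\rho=0$ in
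the coordinates
$$
z=\rho^3e^{\ii\phi},\qquad \rho\geq0,\quad\phi\in\bR/2\pi\bZ ,
$$
and let $b$ be the point $\rho=\phi=0$. The coefficients of $dz$ in these
coordinates are bounded by $3\rho^2$ near the boundary. Hence a $1$-form
which is $O(r^{-1/2})$ has coefficients bounded by a constant times
$\rho^{1/2}$, and so do its $t$-derivatives. All of them extend continuously
by zero to $\partial\Sigma$. By Proposition \ref{omega}, {\it the family
$\omega$ is admissible on $\Sigma$, with $\beta=-d\phi/2\pi$.}

The group $\pi_1(C,P_0,v)$ consists of the homotopy classes of piecewise
smooth loops $\ell$ that leave $P_0$ with velocity $v$, return with velocity
$-v$, and otherwise stay in $C^\times$. Near $s=0$ we have
$z(\ell(s))=sf(s)$, with $f$ smooth and $f(0)=1$. In the parameter
$\tau=s^{1/3}$ this reads $\rho=\tau|f(\tau^3)|^{1/3}$ and
$\phi=\arg f(\tau^3)$, and the same holds at the other end. So $\ell$ lifts,
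after reparametrization, to a piecewise smooth loop in $\Sigma$ based at $b$.
This is the usual identification $\pi_1(C,P_0,v)=\pi_1(\Sigma,b)$.

The harmonic Magnus expansion is defined in \cite[\S6]{K2} by the series
\eqref{chen} along $\ell$, read as an improper integral. Iterated integrals
are invariant under reparametrization, so this is the holonomy of the
admissible family $\omega$ on $\Sigma$. By \S2 it converges, is a Magnus
expansion, and is smooth in $t$. Taking $t$ to be a local coordinate on the
Teichm\"uller space $\mathcal T_{g,1}$ of triples, we obtain a smooth map
$\theta:\mathcal T_{g,1}\to\Theta_{2g}$. The construction is canonical, so
$\theta^*\eta_p$ descends to a $1$-form on $\moduli$ with values in the flat
bundle $H^{\otimes(p+2)}$.

\section{The Maurer-Cartan Form on the Moduli Space}

Every real tangent vector at $[C,P_0,v]\in\moduli$ is the velocity of a
one-parameter family, which we trivialize as in \S3. In any holomorphic
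coordinate $z$ for $t=0$, the $(1,0)$-forms at time $t$ are spanned by
$dz+\mu_t\,d\zbar$, where $\mu_0=0$. The Beltrami differential $\dot\mu$
vanishes on $\Delta$. The standard identification, by the Kodaira-Spencer map
and Serre duality, of the holomorphic cotangent space of $\moduli$ with
$H^0(C;2K+2P_0)$ assigns to a quadratic differential $q$ the covector whose
value on this tangent vector is
\begin{equation}\label{pair}
\int_Cq\dot\mu=\int_Cq(z)\dot\mu(z)\,dz\wedge d\zbar .
\end{equation}
At $t=0$ we write $\omega=A\,dz+B\,d\zbar$ locally, so that $B=\overline A$
and $N(\omega'\omega')=N(A^2)\,dz^2$.

\begin{lemma}\label{holo}
The differential $N(\omega'\omega')$ is holomorphic on $C^\times$, and
$N(A^2)+N(I^2)/16\pi^2z^2$ has at most a simple pole at $P_0$.
\end{lemma}

\begin{proof}
On $C^\times$ the equations $d*\omega=0$ and $d\omega=\omega\wedge\omega$
read $B_z+A_\zbar=0$ and $B_z-A_\zbar=[A,B]$. So $A_\zbar=\frac12[B,A]$.
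Hence $(A^2)_\zbar=\frac12[B,A^2]$, which is killed by $N$. By \eqref{sing}
we have $A=-I/(4\pi\ii\,z)+O(r^{-1/2})$, and so
$A^2=-I^2/16\pi^2z^2+O(r^{-3/2})$.
\end{proof}

\begin{theorem}\label{main}
For every $p\geq1$ and $[C,P_0,v]\in\moduli$, the differential
$N(\omega'\omega')_{(p+2)}$ lies in $H^0(C;2K+2P_0)\otimes H^{\otimes(p+2)}$.
Its pole is at most simple if $p\neq2$, and
$$
(\theta^*\eta_p)_{[C,P_0,v]}
=N(\omega'\omega')_{(p+2)}+\overline{N(\omega'\omega')_{(p+2)}} .
$$
\end{theorem}

\begin{proof}
The assertions about the pole follow from Lemma \ref{holo}, since $I^2$ has
degree $4$. Take a one-parameter family as above. Differentiating
$*_t(dz+\mu_td\zbar)=-\ii(dz+\mu_td\zbar)$ and its conjugate gives
$\dot*=*S$, where
$$
S(dz)=-2\dot\mu\,d\zbar,\qquad S(d\zbar)=-2\overline{\dot\mu}\,dz .
$$
The form $\sigma=\dot\omega+S\omega$ is tame, and $*\sigma$ is the derivative
of $*_t\omega_t$. For all $t$, the form $*\omegaone$ is closed and
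$*\omega_{(m)}=-du_m$ for $m\geq2$. So $\sigma_{(1)}$ is coclosed, and
$\sigma_{(m)}=*d\dot u_m$ is coexact for $m\geq2$.

Thus $\sigma$, $\omega$ and $\omegahat$ are all coclosed, and coexact in
degrees at least $2$. The derivation $D$ acts only on the coefficients, so it
preserves both properties. Lemma \ref{orth} and \eqref{bilinear} give
\begin{align*}
\int_C\sigma\wedge\omegahat
&=\int_C\sigma_{(1)}\wedge\omegaone\ \in H^{\otimes2},\\
\int_CD\omega\wedge\omegahat
&=\int_CD(\omegaone)\wedge\omegaone=(D\otimes1)I .
\end{align*}
Substitute $\dot\omega=\sigma-S\omega$ in Proposition \ref{key} and take the
component of degree $m=p+2$. The term containing $\sigma$ drops out, as
$m\geq3$. By Lemma \ref{cyclic} what remains is
$$
m\,\eta_p(\dot\theta)=\int_CN(S\omega\wedge\omegahat)_{(m)} .
$$
The form $S\omega\wedge\omegahat$ is the sum of
$2A(EA)\dot\mu\,dz\wedge d\zbar$ and its conjugate. Moreover
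$$
2N\bigl(A(EA)\bigr)=N\bigl((EA)A+A(EA)\bigr)=EN(A^2).
$$
Dividing by $m$, we obtain
$$
\eta_p(\dot\theta)=\int_CN(\omega'\omega')_{(m)}\dot\mu
+\overline{\int_CN(\omega'\omega')_{(m)}\dot\mu}\,.
$$
By \eqref{pair} this is the assertion.
\end{proof}

\begin{remark}
The family $(C,P_0,e^{\ii t}v)$ provides a check on signs and constants. Here
$\theta_t=e^{-tI/2\pi}\theta_0\,e^{tI/2\pi}$, so that
$D=-\frac1{2\pi}[I,\,\cdot\,]$ and $\eta(\dot\theta)=N(I^2)/4\pi$. On the
other hand $\dot\mu=(\ii\,z\chi)_\zbar$, so \eqref{pair} equals $-2\pi$ times
the coefficient of $z^{-2}$ in $q$. By Lemma \ref{holo} the right side of the
theorem is also $N(I^2)/4\pi$.
\end{remark}

\end{document}
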